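# The braid index of all pretzel links and of generic Montesinos links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Ernst and Hetyei determined the braid index of oriented pretzel links outside one infinite family, for which they conjectured that the Morton–Franks–Williams bound is off by one. We prove their conjecture, which completes the computation for all pretzel links. We also extend the computation to Montesinos links. We give a formula for the braid index of $M(r_1,\dots,r_n)$, with any orientation, whenever $\sum\lfloor r_i\rfloor\notin\{-1,1-n\}$, and in many of the remaining cases.

## 1. Introduction

All links are oriented, and $b(L)$ is the braid index of $L$. The HOMFLY-PT polynomial $P_L(v,z)$ is normalised by $v^{-1}P_+-vP_-=zP_0$ and $P_{\rm unknot}=1$. If $L$ has a diagram with writhe $w$ and $s$ Seifert circles, then $b(L)\le s$ by [Ya], and by [FW, Mo]

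$$w-s+1\le \min\deg_v P_L\le \max\deg_v P_L\le w+s-1. \tag{1}$$

Hence $b(L)\ge b_0(L):=1+\frac12\operatorname{span}_vP_L$. This is the Morton–Franks–Williams (MFW) bound.

### Previous results

The braid index is known, and equals $b_0$, for:

- two-bridge links (Murasugi [Mu2]);
- alternating Montesinos links (Diao, Ernst, Hetyei and Liu [DEHL]);
- three-strand pretzel knots with an even strand (Lewark [Le]);
- pretzel links of Types 1 and 2, which are those whose strips are all antiparallel (Diao, Ernst and Hetyei [DEH1]).

The sequel [DEH2] treats the remaining pretzel links, those of Type 3, but leaves one family open. For $\mu\ge2$, $k\ge1$ and $\alpha_1,\dots,\alpha_k\ge2$, put

$$\mathcal E(\mu;\alpha_1,\dots,\alpha_k)=P_3\big(\mu;-(\mu+1)\mid 2\alpha_1,\dots,2\alpha_k;0\big).$$

This is the set of pretzel links with the following strips, in any order: one parallel strip of $\mu$ positive crossings, one parallel strip of $\mu+1$ negative crossings, and antiparallel strips of $2\alpha_1,\dots,2\alpha_k$ positive crossings.

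By [DEH2, Theorem 1.4 and Remark 1.6], these links have $b_0=1+\sum\alpha_j$, and $b=b_0$ when $\min\alpha_j>\mu$. When $\min\alpha_j\le\mu$, that paper proves only $b\in\{b_0,b_0+1\}$. It conjectures the larger value, on the evidence of examples such as $\mathcal E(2;2)$. Up to isotopy and mirror image, these are exactly the cases it leaves open.

### New results

**Theorem 1.** *If $L\in\mathcal E(\mu;\alpha_1,\dots,\alpha_k)$ and $\min\alpha_j\le\mu$, then $b(L)=2+\sum\alpha_j$.*

**Corollary.** *The links of Theorem 1 and their mirror images satisfy $b=b_0+1$. Every other oriented pretzel link satisfies $b=b_0$.*

Two further theorems are stated in Section 2.

- Theorem 2 gives the braid index of all oriented Montesinos links outside an explicit "critical" class. Its proof is elementary.
- Theorem 3 gives the braid index of a family of critical Montesinos knots and links for which the MFW bound is not sharp. It contains Theorem 1. Its proof uses the slice-torus invariant of Iida and Taniguchi [IT].

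We do not determine the braid index of every critical Montesinos link.

## 2. Normal forms and the Montesinos theorems

### Tangles

A tangle has ends NW, NE, SW, SE. We write $X+Y$ for horizontal sum and $XY$ for vertical stacking. The closure $N(X)$ joins NW to NE and SW to SE. Let $\sigma$ be the crossing whose overstrand joins SW to NE.

Let $Q(r)$ be Conway's rational tangle [Co]. Thus $Q(0)$ is two horizontal arcs, $Q(\infty)$ is two vertical arcs, $Q(\pm1)=\sigma^{\pm1}$, and $Q(r)+Q(m)=Q(m)+Q(r)=Q(r+m)$ for $m\in\mathbb Z$. A Montesinos link is

$$M(r_1,\dots,r_n)=N\big(Q(r_1)+\dots+Q(r_n)\big).$$

We assume $n\ge3$ and $r_i\in\mathbb Q\setminus\mathbb Z$. Integer summands can be absorbed into a neighbour, and $n\le2$ gives two-bridge or trivial links.

Call an oriented tangle *vertical* if its two bottom ends both point in or both point out. The tangle $Q(1/t)$ has a vertical orientation exactly when $t\in\mathbb Q$ has odd denominator. We denote this vertical tangle by $T_t$. Its orientation is unique up to reversing both strands, which affects nothing below. For $m\in\mathbb Z$, the tangle $T_m=\sigma^m$ is the 2-braid of writhe $m$. In general,

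$$T_{t\pm1}=T_t\,\sigma^{\pm1},\qquad T_{t/(1\pm2t)}=T_t+Q(\pm2).$$

### Normal forms

In an oriented Montesinos link, the two strands between consecutive tangles run either in the same direction at every gap or in opposite directions at every gap.

*Parallel case.* A quarter turn of the plane takes $Q(r)$ to $Q(-1/r)$. So $L$ is the braid-like closure of the stack $T_{t_1}\cdots T_{t_n}$, where $t_i=-r_i$. We write $L=\Pi(t_1,\dots,t_n)$.

*Antiparallel case.* Here a summand is vertical exactly when the direction of the upper strand is different on its two sides. A single crossing is always vertical. So exactly one $m_i\in\{\lfloor r_i\rfloor,\lceil r_i\rceil\}$ makes the first summand of $Q(r_i)=Q(r_i-m_i)+Q(m_i)$ vertical.

Put $t_i=1/(r_i-m_i)$ and $e=\sum m_i$. A flype moves a single crossing past a summand $T_t$ without changing $t$. Therefore

$$L=A(t_1,\dots,t_n;e):=N\big(T_{t_1}+\dots+T_{t_n}+Q(e)\big),\qquad |t_i|>1,\quad e\equiv n \pmod 2 .$$

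In both cases, the normal form of the mirror image is obtained by negating all parameters.

### The formula

Define integers $d(t)$ and $w(t)$, for rational $t$ with odd denominator, by these rules:

- $d(0)=w(0)=0$.
- $d(t+1)=d(t)$ and $w(t+1)=w(t)+1$.
- If $0<|t|<\frac12$, put $t'=t/(1-2|t|)$. Then $d(t)=d(t')+1$ and $w(t)=w(t')+\operatorname{sgn}t$.

The number $t'$ has the same sign as $t$ and a smaller odd denominator, so the recursion terminates. Also,

$$T_t=T_{t'}+Q(2\operatorname{sgn}t)\qquad(0<|t|<\tfrac12). \tag{2}$$

We have $d(-t)=d(t)$ and $w(-t)=-w(t)$. Put $\omega(t)=w(t)-d(t)$.

For $L=\Pi(t_1,\dots,t_n)$, define

$$B=2+\sum d(t_i),\qquad W=\sum w(t_i).$$

For $L=A(t_1,\dots,t_n;e)$, put $h=\max\{0,\,1+(|e|-n)/2\}$ and define

$$B=n+h+\sum d(t_i),\qquad W=h\operatorname{sgn}e+\sum w(t_i).$$

Mirroring preserves $B$ and negates $W$.

**Definition.** The form $\Pi(t_1,\dots,t_n)$ is *critical* if $\sum\lfloor t_i\rfloor=-1$. The form $A(t_1,\dots,t_n;e)$ is *critical* if $e=2-n$ and the multiset of the $\lfloor t_i\rfloor$ is $\{\mu,-\mu-1,1,\dots,1\}$ for some $\mu\ge1$.

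**Theorem 2.** *Every oriented Montesinos link satisfies $b(L)\le B$. Moreover, $b_0(L)=B$ if and only if neither the normal form nor its mirror image is critical, and in that case $b(L)=B$.*

*In particular, $b(L)=B$ for every orientation of $M(r_1,\dots,r_n)$ whenever $\sum\lfloor r_i\rfloor\notin\{-1,1-n\}$.*

The last condition holds when all $r_i$ have the same sign, which is the alternating case of [DEHL]. It also holds whenever $0<|r_i|<1$ and there are at least two $r_i$ of each sign. For example, the knot $M(\frac25,\frac27,-\frac13,-\frac29)$ is parallel and has braid index $2+1+2+1+2=8$.

Let $f(u)=u/(1+2u)$. Let $\mathcal U$ be the smallest set of rationals that contains $0$ and is closed under $u\mapsto u+1$ and $f$.

**Theorem 3.** *Let $\mu\ge2$ and $n\ge3$. Let $u_1,\dots,u_n\in\mathcal U\cap[0,1)$, with $u_i>0$ for $i\ge3$ and $u_3>1/(2\mu)$. Let $(t_1,\dots,t_n)$ be any permutation of*

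$$(\mu+u_1,\ -\mu-1+u_2,\ 1+u_3,\ \dots,\ 1+u_n).$$

*Then $L=A(t_1,\dots,t_n;2-n)$ satisfies*

$$b(L)=B=n+\sum d(u_i)>b_0(L).$$

For example, take $n=3$, $u_1=u_2=0$ and $u_3=f^{\alpha-1}(2)$, where $2\le\alpha\le\mu$. Then the knot $M(\frac1\mu,-\frac1{\mu+1},-\frac2{4\alpha-1})$ has braid index $\alpha+2$. The case $\mu=\alpha=2$ recovers the known value $b(10_{132})=4$.

## 3. A diagram with $B$ Seifert circles

Seifert smoothing of a tangle diagram gives two arcs and some closed circles. For a vertical diagram, the arcs join NW to SW and NE to SE. We use a local form of the Murasugi–Przytycki move [MP].

**Lemma 4.** *Let $X$ be a vertical diagram with writhe $w$ and $s$ closed Seifert circles. Then $X+\sigma^{\pm1}$ has a diagram with writhe $w$ and $s+1$ closed Seifert circles, whose Seifert arcs join NW to NE and SW to SE.*

*Proof.* We may assume $X$ points upward. Draw it in a box with corners $x_{NW},x_{NE},x_{SW},x_{SE}$. In $X+\sigma^{\pm1}$, the arc from $x_{NE}$ to the outer end SE is an overpass or an underpass. Reroute it, keeping it over (respectively under) everything else, as follows.

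1. From $x_{NE}$, go west above the box, crossing the strand from $x_{NW}$ to NW at a point $c_1$.
2. Go down the left side of the box, crossing the strand from SW to $x_{SW}$ at a point $c_2$.
3. Go east below the diagram to SE.

This is an isotopy fixing the ends. The old crossing disappears. One of the two strands now crossed leaves the box and the other enters it, so $c_1$ and $c_2$ have opposite signs. The writhe is therefore $w$.

After smoothing, the two arcs are

$$NE\to x_{SE}\to x_{NE}\to c_1\to NW,\qquad SW\to c_2\to SE.$$

There is exactly one new circle, namely $x_{SW}\to x_{NW}\to c_1\to c_2\to x_{SW}$. ∎

**Lemma 5.** *The tangle $T_t$ has a diagram with writhe $w(t)$ and $d(t)$ closed Seifert circles.*

*Proof.* Follow the recursion. The claim is clear for $t=0$. Stacking with $\sigma^{\pm1}$ changes the writhe by $\pm1$ and creates no circle.

In (2), write $T_t=(T_{t'}+\sigma^{\epsilon})+\sigma^{\epsilon}$ with $\epsilon=\operatorname{sgn}t$, and apply Lemma 4 to the bracket. This adds one circle. The Seifert arcs of the bracket are then horizontal, so the last crossing creates no circle. It changes the writhe by $\epsilon$. ∎

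**Proposition 6.** *The link $L$ has a diagram with writhe $W$ and $B$ Seifert circles.*

*Proof.* In the parallel case, stack the diagrams of Lemma 5. Their arcs close up into two further circles.

In the antiparallel case, regard $L$ as the closure of a sum of $\ell=n+|e|$ vertical tangles, of which $|e|$ are single crossings. Put $m=|e|-h=\min\{|e|,\ell/2-1\}$. By flypes, arrange that the summands in positions $2,4,\dots,2m$ are single crossings. Draw each $T_{t_i}$ as in Lemma 5, and apply Lemma 4 to each of the first $m$ pairs of summands.

These pairs contribute $m$ new circles and have horizontal Seifert arcs. There remain $\ell-2m\ge2$ vertical summands, so the arcs close up into $\ell-2m$ circles. The total is $\sum d(t_i)+\ell-m=B$. Exactly $h$ single crossings remain, so the writhe is $W$. ∎

## 4. The extreme terms of the HOMFLY-PT polynomial

We use linear skein theory [LM] over $\mathbb Q(z)[v^{\pm1}]$. The skein module of upward tangles is the Hecke algebra on two strands, which is free with basis $1=T_0$ and $g=v^{-1}\sigma$ [MT]. Multiplication is stacking, and $g-g^{-1}=z$. The same holds for downward tangles.

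Define $F_j$ for all $j\in\mathbb Z$ by $F_0=0$, $F_1=1$ and $F_{j+1}=zF_j+F_{j-1}$. Then $F_{-j}=(-1)^{j-1}F_j$, and $\deg F_j=j-1$ for $j\ge1$. In particular, $F_j\ne0$ for $j\ne0$. By induction,

$$g^j=F_{j-1}+F_j\,g=F_{j+1}+F_j\,g^{-1}. \tag{3}$$

Put $\delta=(v^{-1}-v)/z$. Let $\operatorname{tr}X$ be the HOMFLY-PT polynomial of the braid-like closure of $X$, so that $\operatorname{tr}1=\delta$ and $\operatorname{tr}g=v^{-1}$. Let $\phi$ be the linear functional with $\phi(1)=0$ and $\phi(g)=1$. By (3),

$$\operatorname{tr}g^j=\frac{F_{j+1}v^{-1}-F_{j-1}v}{z},\qquad \phi(g^j)=F_j. \tag{4}$$

**Lemma 7.** *There is a nonzero $c_t\in\mathbb Q(z)$ such that, in the skein module,*

$$T_t=c_t\,v^{\omega(t)}g^{\lfloor t\rfloor}+(\text{terms of higher degree in }v).$$

*Proof.* The claim holds for $t=0$. It is preserved by $t\mapsto t\pm1$, which multiplies $T_t$ by $(vg)^{\pm1}$. It remains to treat the step (2). Put $j=\lfloor t'\rfloor$.

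Suppose $0<t<\frac12$, so $j\ge0$. Adding $Q(2)$ is a linear map that fixes $1$ and sends $\sigma^{-1}$ to $\sigma$. Thus it sends $g^{-1}$ to $v^2g$, and it does not lower $v$-degrees. By (3), the lowest term of $T_t$ is $c_{t'}F_{j+1}v^{\omega(t')}$, which is nonzero. Here $\omega(t)=\omega(t')$ and $\lfloor t\rfloor=0$, as required.

Suppose $-\frac12<t<0$, so $j\le-1$. Adding $Q(-2)$ fixes $1$ and sends $g$ to $v^{-2}g^{-1}$, so it lowers $v$-degrees by at most $2$. By (3), the lowest term of $T_t$ is $c_{t'}F_jv^{\omega(t')-2}g^{-1}$, which is nonzero. Here $\omega(t)=\omega(t')-2$ and $\lfloor t\rfloor=-1$. ∎

**Lemma 8.** *Let $X_1,\dots,X_\ell$ be vertical tangles pointing alternately up and down, with $\ell$ even. Then*

$$\delta\,P_{N(X_1+\dots+X_\ell)}=\prod\operatorname{tr}X_i+(\delta^2-1)\prod\phi(X_i).$$

*Proof.* Both sides are multilinear. So we may take $X_i\in\{1,\sigma\}$ for odd $i$ and $X_i\in\{1,\sigma^{-1}\}$ for even $i$. Note that $\operatorname{tr}\sigma^{\pm1}=1$ and $\phi(\sigma^{\pm1})=v^{\pm1}$.

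If exactly $m\ge1$ of the $X_i$ equal $1$, the link is the $m$-component unlink, and both sides equal $\delta^m$. If none equals $1$, the crossings cancel in pairs. The link is then the two-component unlink, and both sides equal $\delta^2$. ∎

**Proposition 9.** *We have $\min\deg_vP_L=W-B+1$ if and only if the normal form is not critical. We have $\max\deg_vP_L=W+B-1$ if and only if its mirror image is not critical.*

*Proof.* Mirroring substitutes $-v^{-1}$ for $v$, so it suffices to prove the first statement. Put $j_i=\lfloor t_i\rfloor$, $\Omega=\sum\omega(t_i)$ and $C=\prod c_{t_i}$.

*Parallel case.* Here $W-B+1=\Omega-1$. Let $J=\sum j_i$. By Lemma 7 and (4), the polynomial $P_L=\operatorname{tr}\prod T_{t_i}$ has no terms of degree below $\Omega-1$. Its coefficient in that degree is $CF_{J+1}/z$, which vanishes exactly when $J=-1$.

*Antiparallel case.* The definitions give $W-B=\Omega-n$ for $e\ge0$, and $W-B=\Omega-n-2h$ for $e<0$. In either case,

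$$W-B=\Omega+\min\{-n,\,e-2\}.$$

Lemma 8 gives

$$\delta P_L=\prod\operatorname{tr}T_{t_i}+(\delta^2-1)\,v^e\prod\phi(T_{t_i}).$$

Since $|t_i|>1$, no $j_i$ equals $0$ or $-1$. By Lemma 7 and (4), the two summands therefore have the nonzero lowest terms

$$Cz^{-n}\Big(\prod F_{j_i+1}\Big)v^{\Omega-n}\qquad\text{and}\qquad Cz^{-2}\Big(\prod F_{j_i}\Big)v^{\Omega+e-2}.$$

As $\min\deg_v\delta=-1$, we get $\min\deg_vP_L=W-B+1$ exactly when these terms do not cancel. Write $R_j=F_{j+1}/F_j$. They cancel exactly when $e=2-n$ and

$$\prod R_{j_i}=-z^{n-2}. \tag{5}$$

We now solve (5). For $j\ge1$, the rational function $R_j$ has degree $1$, and $R_{-j-1}=-1/R_j$. Also $R_1=z$. Comparing degrees in (5) shows that exactly one $j_i$ is negative. Call it $-\mu-1$, where $\mu\ge1$. Then (5) is equivalent to

$$\prod_{j_i>0}R_{j_i}=R_\mu R_1^{\,n-2}.$$

The recursion gives $F_m(2\sqrt{-1}\cos\theta)=(\sqrt{-1})^{m-1}\sin(m\theta)/\sin\theta$. Taking $\theta=\pi/(j+1)$ produces a root of $F_{j+1}$ that is not a root of any of $F_1,\dots,F_j$. Hence $R_1,R_2,\dots$ are multiplicatively independent. So (5) holds exactly when the multiset of the $j_i$ is $\{\mu,-\mu-1,1,\dots,1\}$. ∎

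**Proof of Theorem 2.** Proposition 6 and Yamada's theorem give $b\le B$. Apply (1) to the diagram of Proposition 6. It shows that $b_0=B$ exactly when both equalities of Proposition 9 hold. In that case $B=b_0\le b\le B$.

For the last assertion, note that a critical form has $\sum\lceil r_i\rceil=1$. In the parallel case this is because $\lceil r_i\rceil=-\lfloor t_i\rfloor$. In the antiparallel case,

$$\sum\lceil r_i\rceil=e+\#\{i:t_i>0\}=(2-n)+(n-1)=1.$$

So a critical form has $\sum\lfloor r_i\rfloor=1-n$, and a form with critical mirror image has $\sum\lfloor r_i\rfloor=-1$. ∎

## 5. Beyond the MFW bound

### Results used

Write $\Sigma(K)$ for the double branched cover of a knot $K$. Write $\operatorname{sig}K$ for its signature, normalised to be $-2$ on the positive trefoil. L-spaces are taken over $\mathbb F_2$.

**(A)** (Iida–Taniguchi [IT, Theorem 1.10].) There is an integer-valued smooth concordance invariant $q_M$ with the following properties. It is additive under connected sum and satisfies $q_M\le g_4$, where $g_4$ is the smooth slice genus. On positive torus knots, $q_M(T(s,p))=(s-1)(p-1)/2$. If $\Sigma(K)$ is an L-space, then $q_M(K)=-\frac12\operatorname{sig}K$.

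**(B)** (Montesinos [Mon].) Up to orientation, the double branched cover of $M(r_1,r_2,r_3)$ is the Seifert space $Y(e_0;\rho_1,\rho_2,\rho_3)$. Here $e_0=\sum\lfloor r_i\rfloor$, and $\rho_1\ge\rho_2\ge\rho_3$ are the fractional parts of the $r_i$. If $e_0+\sum\rho_i\neq0$, the order of $H_1$ is $|e_0+\sum\rho_i|$ times the product of the denominators of the $\rho_i$.

**(C)** (Lisca–Stipsicz [LS, Theorems 1.1 and 2.1], using work of Jankins–Neumann and Naimi.) A rational homology sphere $Y(-1;\rho_1,\rho_2,\rho_3)$ is an L-space unless there are coprime integers $0<a<m$ with

$$\rho_1<\frac am,\qquad \rho_2<\frac{m-a}m,\qquad \rho_3<\frac1m.$$

**(D)** (Classical; see [Mu1].) If changing a negative crossing of a knot $K_-$ gives $K_+$, then $\operatorname{sig}K_--\operatorname{sig}K_+\in\{0,2\}$. Every knot satisfies $|H_1(\Sigma(K))|\equiv(-1)^{\operatorname{sig}K/2}\pmod4$.

### A slice-Bennequin inequality

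By a *band move* we mean an oriented saddle move. Inserting or deleting a crossing between two parallel strands is one band move. The next lemma follows the argument of Rudolph [Ru] and Livingston [Li].

**Lemma 10.** *Suppose a link $L$ is related to a knot $K$ by $S$ band moves. If $L$ is the closure of a braid $\beta$ with $s$ strands and writhe $w$, then*

$$w-s\le 2q_M(K)-1+S.$$

*Proof.* Let $\gamma=\sigma_1\cdots\sigma_{s-1}$. The full twist $\gamma^s$ is central, and each $\sigma_i^{-1}\gamma^s$ is a positive braid. So for large $p\equiv1\pmod s$, the braid $\beta^{-1}\gamma^p$ is a positive word. Its length is $(s-1)p-w$.

Appending this word to $\beta$ turns $L$ into $T(s,p)$. Hence $T(s,p)$ is obtained from $K$ by $G=S+(s-1)p-w$ band moves. Their trace is a connected oriented cobordism of genus $G/2$. By (A),

$$(s-1)(p-1)\le2q_M(K)+S+(s-1)p-w,$$

which rearranges to the claim. ∎

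### Proof of Theorem 3

The normal form of $L$ is critical, so $b_0(L)<B$ and $b(L)\le B$ by Theorem 2. Since $|e|=n-2$, we have $h=0$ and $B=n+\sum d(u_i)$. Put $S=\sum\omega(u_i)$. Then

$$W-B=\big(\mu-(\mu+1)+(n-2)+S\big)-n=S-3. \tag{6}$$

We will find a knot $K$ with $q_M(K)=-1$ that is $S$ band moves away from $L$.

**Step 1. For $u\in\mathcal U$, the tangle $T_u$ can be turned into $T_0$ by $\omega(u)$ band moves.**

Argue by induction on the construction of $\mathcal U$. We have $T_{u+1}=T_u\sigma$ and $\omega(u+1)=\omega(u)+1$, and one band move deletes the extra crossing. We also have $T_{f(u)}=T_u+Q(2)$ and $\omega(f(u))=\omega(u)$. The band moves for $T_u$ turn this tangle into $T_0+Q(2)=T_0$.

**Step 2. Construction of $K$.**

Since $u_3\in\mathcal U$ and $0<u_3<1$, we can write $u_3=f^{\alpha-1}(1+y)$ with $y\in\mathcal U$ and $\alpha\ge2$. Then

$$2\mu>\frac1{u_3}=2(\alpha-1)+\frac1{1+y},$$

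so $\alpha\le\mu$.

We have $T_{u_3}=(T_y\sigma)+Q(2\alpha-2)$ and $\omega(y)=\omega(u_3)-1$. By Step 1, $\omega(u_3)-1$ band moves turn $T_{u_3}$ into

$$Q(2\alpha-1)=T_{-1}+Q(2\alpha).$$

One more band move replaces $T_{-1}$ by $T_{-2}$, giving

$$T_{-2}+Q(2\alpha)=Q(2\alpha-\tfrac12)=T_{2/(4\alpha-1)}. \tag{7}$$

Each of the $n$ vertical summands of $L$ has the form $T_{u_i}\sigma^j$ with $j\in\{\mu,-\mu-1,1\}$. Replace $T_{u_3}$ by (7), and replace every other $T_{u_i}$ by $T_0$. This takes $S$ band moves in total. The resulting link $K$ has the summands

$$Q\big(\tfrac1\mu\big),\qquad Q\big(-\tfrac1{\mu+1}\big),\qquad Q\big(\tfrac{4\alpha-1}{4\alpha+1}\big),$$

together with $n-3$ copies of $Q(1)$ and one copy of $Q(2-n)$. Thus, with its three entries in some order,

$$K=M\Big(\frac1\mu,\,-\frac1{\mu+1},\,-\frac2{4\alpha+1}\Big).$$

Now change one of the two negative crossings of $T_{-2}$ in (7). This turns (7) into $T_0$, and hence turns the third summand into $Q(1)$. So it turns $K$ into $N\big(Q(\frac1\mu)+Q(-\frac1{\mu+1})\big)$. This is the closure of the 2-braid $\sigma^{\mu}\sigma^{-\mu-1}$, which is the unknot. Therefore $K$ is a knot, and $\operatorname{sig}K\in\{0,2\}$ by (D).

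**Step 3. The signature of $K$ is $2$.**

Apply (B) to the mirror image of $K$. Up to orientation, $\Sigma(K)=Y(-1;\rho_1,\rho_2,\rho_3)$, where

$$\rho_1=\frac{\mu-1}{\mu},\qquad\{\rho_2,\rho_3\}=\Big\{\frac1{\mu+1},\frac2{4\alpha+1}\Big\}.$$

Indeed $\rho_1\ge\frac12$ is the largest of the three. It follows that

$$|H_1(\Sigma(K))|=2\mu(\mu+1)-4\alpha-1.$$

The right side is positive because $\alpha\le\mu$ and $\mu\ge2$, and it is congruent to $3$ modulo $4$. By (D), $\operatorname{sig}K=2$.

**Step 4. $\Sigma(K)$ is an L-space.**

Suppose $a$ and $m$ are as in (C), and put $c=m-a$. Since $\rho_2\ge1/(\mu+1)$, the first two inequalities of (C) give

$$\frac1{\mu+1}<\frac cm<\frac1\mu,\qquad\text{that is,}\qquad c\mu<m<c\mu+c.$$

Hence $c\ge2$ and $m\ge2\mu+1$. The third inequality then gives $\rho_3<1/(2\mu+1)$. However,

$$\frac1{\mu+1}>\frac1{2\mu+1}\qquad\text{and}\qquad\frac2{4\alpha+1}\ge\frac2{4\mu+1}>\frac1{2\mu+1}.$$

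This is a contradiction, so $\Sigma(K)$ is an L-space. By (A) and Step 3, $q_M(K)=-1$. (The value $q_M(9_{42})=-1$ was deduced from the L-space property in the same way in [ISST].)

**Step 5. Conclusion.**

Let $L$ be the closure of any braid with $s$ strands and writhe $w$. Lemma 10 and (6) give

$$w-s\le S-3=W-B.$$

The mirror image of the normal form has $e=n-2\ne2-n$, so it is not critical. Proposition 9 and (1) give

$$w+s\ge W+B.$$

Subtracting the first inequality from the second gives $s\ge B$. Hence $b(L)=B$. ∎

## 6. Pretzel links

In the antiparallel case of Section 2, the strips of a pretzel link have the following normal forms.

- A parallel strip of writhe $m$ is $T_m$. If $m=\pm1$, it contributes only to $e$.
- An antiparallel strip of $2\alpha$ positive crossings is $Q(-\frac1{2\alpha})=T_{1+1/(2\alpha-1)}+Q(-1)$.
- An antiparallel strip of $2\beta$ negative crossings is $Q(\frac1{2\beta})=T_{-1-1/(2\beta-1)}+Q(1)$.

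**Proof of Theorem 1.** By this list, $L$ has the normal form of Theorem 3, with $n=k+2$, $u_1=u_2=0$, and the remaining $u_i$ equal to

$$\frac1{2\alpha_j-1}=f^{\alpha_j-1}(1)\in\mathcal U\cap(0,1).$$

Label them so that $u_3$ corresponds to $\min\alpha_j$. The hypothesis $\min\alpha_j\le\mu$ gives $u_3>1/(2\mu)$. Since $d\big(1/(2\alpha_j-1)\big)=\alpha_j-1$, Theorem 3 gives

$$b(L)=k+2+\sum(\alpha_j-1)=2+\sum\alpha_j. \qquad ∎$$

**Proof of the Corollary.** A pretzel link with at most two strips of more than one crossing is two-bridge or trivial, so $b=b_0$ by [Mu2]. A pretzel link in the parallel case of Section 2 has Type 1, so $b=b_0$ by [DEH1].

In the antiparallel case, Theorem 2 gives $b=b_0$ unless, possibly after mirroring, the normal form is critical. Suppose it is critical, with floors $\{\mu,-\mu-1,1,\dots,1\}$ and $e=2-n$. By the list above, every parameter with floor $1$ equals $1+1/(2\alpha-1)$ for some $\alpha\ge2$.

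If $\mu=1$, there are $n-1$ such parameters. The remaining one is $-1-1/(2\beta-1)$ for some $\beta\ge1$. Since $e=-(n-1)+1$, the list shows that $L$ is a Type 2 pretzel link. So $b=b_0$ by [DEH1].

If $\mu\ge2$, the parameters with floors $\mu$ and $-\mu-1$ are integers. So $L\in\mathcal E(\mu;\alpha_1,\dots,\alpha_{n-2})$, and $b_0=1+\sum\alpha_j$ by [DEH2]. If $\min\alpha_j>\mu$, then $b=b_0$ by [DEH2]. Otherwise $b=b_0+1$ by Theorem 1. ∎
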